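\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{sub}{}[section]

\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ky}{{\mathcal Y}}
\newcommand{\kz}{{\mathcal Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Instantons with $c_2\leq 5$]{A short proof of smoothness and
irreducibility for mathematical instantons with $c_2\leq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the moduli space of mathematical instantons on
$\P_3$ with second Chern class $n\leq 5$ is smooth and irreducible of
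dimension $8n-3$. It uses no induction on $n$ and no results on special
families of instantons.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An $n$--instanton is a rank $2$ vector bundle $\ke$ on $\P_3$ with $c_1=0$,
$c_2=n>0$ and $H^0\ke=H^1\ke(-2)=0$. These bundles originate in the twistor
description of self--dual Yang--Mills fields. Their moduli scheme is denoted
by $MI(n)$. Coand\u{a}, Tikhomirov and Trautmann showed in \cite{CTT} that
$MI(5)$ is smooth and irreducible, and recovered the known cases $n\leq 4$.
The aim of this paper is a simpler proof of their result. Other proofs are
discussed in \ref{hist}.
\vskip3mm

\noindent{\bf Theorem:} {\em Over an algebraically closed field of
characteristic $0$, the scheme $MI(n)$ is smooth and irreducible of dimension
$8n-3$ for $1\leq n\leq 5$.}
\vskip3mm

The proof rests on two properties of the groups
$M_j=H^1(\ke^\ast\otimes\ke(j))$. First, $\dim M_{-2}\leq 7$ for $n\leq 5$,
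see Section \ref{section2}. Second, multiplication by {\em any} non--zero
quadratic form is injective on $M_{-4}$ and on $M_{-3}$, see Section
\ref{section3}. The quadratic forms make up a space of dimension $10>7$, so
$M_{-4}=0$. This group is dual to the obstruction space, and smoothness
follows.

The same two properties, applied to $M_{-3}$, show in Section \ref{section4}
that every component of $MI(n)$ contains a bundle with $n$ distinct jumping
lines in some pencil. For such a bundle one of the matrices in Barth's normal
form of the monad can be made diagonal. The equations of these monads
degenerate to a system which can be solved by hand, see Section
\ref{section5}. This gives irreducibility in Section \ref{section6}.

\section*{Notations}
\begin{itemize}
\item The ground field $k$ is algebraically closed of characteristic $0$.
\item $V$ and $H$ are vector spaces of dimensions $4$ and $n$. We write
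  $\P_3=\P V$ for the space of $1$--dimensional subspaces of $V$, and $\G$
  for the Grassmannian of lines in $\P_3$.
\item A pencil is the set $\Lambda\cong\P_1$ of all lines in a plane which
  pass through a given point of that plane.
\item $\kf_Y$ is the restriction of a sheaf $\kf$ to a subvariety $Y$, and
  $\ki_Y$ is the ideal sheaf of $Y$. A sheaf is called acyclic if all its
  cohomology groups vanish, including $H^0$.
\item For an instanton $\ke$ we put
  $\ka=\ke^\ast\otimes\ke\cong\ko\oplus S^2\ke$ and $M_j=H^1\ka(j)$.
\item For column vectors $x,y\in k^n$ we put $x\cdot y=x^Ty$ and
  $x\wedge y=xy^T-yx^T$.
\end{itemize}

\section{Instanton bundles}\label{section1}

The facts quoted in \ref{moduli}--\ref{lines} are classical and hold for all
$n$. They are the only results on instantons that will be assumed.

\begin{sub}\label{moduli}\rm {\bf Moduli:}
An $n$--instanton $\ke$ is stable, hence simple, and $MI(n)$ is an open
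subscheme of the moduli scheme of stable sheaves. It is not empty,
\cite[Example 3.1.1]{Ha}. Its tangent space at $[\ke]$ is $H^1\ka$, it is
smooth at $[\ke]$ if $H^2\ka=0$, and it carries a universal family locally in
the \'etale topology, \cite[4.3.5, 4.5.2]{HuLe}. The Riemann--Roch formula
gives $h^1\ka-h^2\ka=8n-3$.
\end{sub}

\begin{sub}\label{monad}\rm {\bf Monads:}
Let $N$ be a symplectic vector space of dimension $2n+2$. A linear map
$u:H\otimes V\to N$ and its adjoint define homomorphisms
\[
H\otimes\ko(-1)\longrightarrow N\otimes\ko\longrightarrow H^\ast\otimes\ko(1).
\]
Consider the conditions
\begin{enumerate}
\item[(i)] $u(H\otimes v)$ is isotropic for every $v\in V$;
\item[(ii)] $u$ is surjective, and $u(h\otimes v)\neq 0$ whenever
  $h\neq 0$ and $v\neq 0$.
\end{enumerate}
If they hold, the sequence is a monad whose cohomology is an $n$--instanton.
Every $n$--instanton $\ke$ is obtained in this way, see \cite{BH},
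\cite{Ba2}. In particular $\ke(-2)$ is acyclic. Condition (ii) is open.
By (i), the formula
\[
\omega(h,h')(v,v')=\bigl(u(h\otimes v),u(h'\otimes v')\bigr)
\]
defines a symmetric bilinear map $\omega:H\times H\to\Lambda^2V^\ast$.
\end{sub}

\begin{sub}\label{lines}\rm {\bf Jumping lines:}
A line $L$ is a jumping line if $\ke_L\cong\ko_L(r)\oplus\ko_L(-r)$ with
$r>0$. By the Grauert--M\"ulich theorem a general line is not jumping. The
line spanned by $v,v'$ is jumping if and only if the symmetric form
$\omega(\cdot,\cdot)(v,v')$ on $H$ is degenerate. The determinant of the
cohomology of $\ke_L(-1)$ makes the set of jumping lines a divisor of degree
$n$ in $\G$. See \cite{Ba1} and \cite[II.2, II.4.2]{OSS}.
\end{sub}

\begin{sub}\label{hist}\rm {\bf Earlier proofs:}
The case $n=1$ is that of the null--correlation bundles. The case $n=2$ is
due to Hartshorne \cite{Ha}, and $n=3$ to Ellingsrud and Str{\o}mme
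\cite{ES}. For $n=4$, irreducibility is due to Barth \cite{Ba2} and
smoothness to Le~Potier \cite{LP}.

For $n=5$, Katsylo and Ottaviani \cite{KO} proved smoothness by a case
analysis of tensors in $\Lambda^2H\otimes S^2V$. Han's preprint \cite{Han}
treats both statements by means of multi--jumping lines. The proof in
\cite{CTT} is an induction through symplectic instantons of higher rank. All
three use Coand\u{a}'s theorem \cite{Co} on unstable planes and need
separate arguments for certain 't~Hooft bundles.

For arbitrary $n$, irreducibility was obtained by Tikhomirov \cite{T1},
\cite{T2} through a long inductive study of the tensors $\omega$, and
smoothness by Jardim and Verbitsky \cite{JV} through their theory of
trihyperk\"ahler reduction. The preprint \cite{HT} studies the open set of
instantons with $M_{-2}=0$. None of these results is used below.
\end{sub}

\begin{sub}\label{credit}\rm {\bf Sources of the method:}
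The idea of deducing $H^2\ka=0$ from a bound on $\dim M_{-2}$ is
Le~Potier's \cite{LP}, who carried it out by restricting to planes; see also
\cite[8.2]{HaLa}. The form $\Phi$ of \ref{phi} is the matrix attached to a
tensor product of instantons by Corrigan, Goddard and Templeton \cite{CGT}.
A description of $M_{-2}$ as a kernel in $H\otimes H$ can also be found in
\cite{HT}. The deformation argument in \ref{pencil} is of a standard kind,
compare Brun and Hirschowitz \cite{BrH}. The matrix equations of Section
\ref{section5} are Barth's \cite{Ba2}, and the way they are degenerated is
modelled on the approximation for widely separated instantons of Christ,
Weinberg and Stanton \cite{CWS}. What is added here is the bound
\ref{seven}, its combination with multiplication by quadrics in \ref{smooth}
and \ref{bad}, and the irreducibility of the degenerate system.
\end{sub}

\section{The group $M_{-2}$ and multilinear algebra}\label{section2}

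Let $\ke$ be an $n$--instanton with tensor $\omega$. For vectors $h_i\in H$
we abbreviate $\omega_{ij}=\omega(h_i,h_j)$.

\begin{sub}\label{phi}{\bf Lemma:} There is a symmetric bilinear form
$\langle\ ,\ \rangle$ on $\Lambda^2V^\ast$ such that the form
\[
\Phi(h_1\otimes h_2,\,h_3\otimes h_4)=\langle\omega_{13},\omega_{24}\rangle
\]
on $H\otimes H=S^2H\oplus\Lambda^2H$ has the following properties.
\begin{enumerate}
\item[(a)] Its restriction to $S^2H$ is non--degenerate.
\item[(b)] The radical of its restriction to $\Lambda^2H$ is isomorphic to
  $M_{-2}$.
\end{enumerate}
\end{sub}

\begin{proof}
1) Since $H^0\Omega^1(2)=\Lambda^2V^\ast$, the tensor $\omega$ defines a
complex
\[
K=[\,H\otimes\ko(-1)\to H^\ast\otimes\Omega^1(1)\,]
\]
in degrees $-1,0$. The adjoint $N\to H^\ast\otimes V^\ast$ of $u$ is
injective; let $Q$ be its cokernel. By the Euler sequence, the kernel of
$N\otimes\ko\to H^\ast\otimes\ko(1)$ is a subbundle of
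$H^\ast\otimes\Omega^1(1)$ with quotient $Q\otimes\ko$. Hence $K$ is a
resolution of a bundle $\kf$ which is an extension
\[
0\to\ke\to\kf\to Q\otimes\ko\to 0.
\]
As $\ke(-2)$ and $\ko(-2)$ are acyclic, the inclusion
$\ke\otimes\ke(-2)\subset\kf\otimes\kf(-2)$ induces isomorphisms in
cohomology. So $H^1(\ke\otimes\ke(-2))$ is the first hypercohomology group of
$K\otimes K(-2)$.

2) The terms of $K\otimes K(-2)$ in degrees $-2,-1,0$ are
\[
H\otimes H\otimes\ko(-4),\qquad \Omega^1(-2)^{\oplus 2n^2},\qquad
H^\ast\otimes H^\ast\otimes\Omega^1\otimes\Omega^1.
\]
The Euler sequence and its symmetric square show that $\Omega^1(-2)$ and
$S^2\Omega^1$ are acyclic. The only contributions to the hypercohomology
spectral sequence therefore come from $H^3\ko(-4)\cong k$ and
$H^2\Omega^2\cong k$, and
\[
H^1(\ke\otimes\ke(-2))\cong
\Ker\bigl(d_2:H\otimes H\to H^\ast\otimes H^\ast\bigr).
\]

3) The differential $d_2$ is defined for the tensor product of any two
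complexes of the shape $[U\otimes\ko(-1)\to U'\otimes\Omega^1(1)]$, and is
natural in both factors. For two copies of
$K_0=[\Lambda^2V^\ast\otimes\ko(-1)\to\Omega^1(1)]$ it is an
$\SL(V)$--invariant bilinear form $\langle\ ,\ \rangle$ on $\Lambda^2V^\ast$.
Such a form is a multiple of the wedge product, and so is symmetric. For
$h,h'\in H$ there are morphisms of complexes
\[
K\longleftarrow
[\,\ko(-1)\xrightarrow{\omega(h,\cdot)}H^\ast\otimes\Omega^1(1)\,]
\longrightarrow K_0.
\]
The left one is given by $h$ and the identity of $H^\ast$, the right one by
$\omega(h,h')$ and evaluation at $h'$. Using them for $(h_1,h_3)$ in the
first factor and for $(h_2,h_4)$ in the second, we obtain $d_2=\Phi$.

4) The summands $S^2H$ and $\Lambda^2H$ are orthogonal for $\Phi$. By the
sign rule for complexes, the exchange of the factors of $K\otimes K$ acts in
degree $-2$ by $h_1\otimes h_2\mapsto-h_2\otimes h_1$. Hence the radical on
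$S^2H$ is $H^1((\Lambda^2\ke)(-2))=H^1\ko(-2)=0$, and the radical on
$\Lambda^2H$ is $H^1((S^2\ke)(-2))=M_{-2}$.
\end{proof}

\begin{sub}\label{seven}{\bf Proposition:} If $n\leq 5$, then
$\dim M_{-2}\leq 7$.
\end{sub}

\begin{proof}
For $n\leq 4$ we have $\dim\Lambda^2H\leq 6$, so let $n=5$. Up to a non--zero
factor, the restriction of $\Phi$ to the $10$--dimensional space
$\Lambda^2H$ is
\[
R(h_1\wedge h_2,\,h_3\wedge h_4)=
\langle\omega_{13},\omega_{24}\rangle-\langle\omega_{14},\omega_{23}\rangle .
\]
Suppose that $R$ has rank $\leq 2$. Then $R(x,x)=\beta(x)\gamma(x)$ for some
$\beta,\gamma\in\Lambda^2H^\ast$. The sum of the displayed expression over
the cyclic permutations of $h_1,h_2,h_3$ is zero. This says that
$\beta\wedge\gamma=0$ in $\Lambda^4H^\ast$.

For $h\in H$ consider the following quadratic form in $h'$:
\[
\Phi(h\otimes h,\,h'\otimes h')=
\langle\omega(h,h),\omega(h',h')\rangle-\beta(h,h')\gamma(h,h').
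\]
By \ref{phi}, (a), these forms span the $15$--dimensional space $S^2H^\ast$
as $h$ varies. The first terms on the right span a space of dimension at most
$\dim\Lambda^2V^\ast=6$. We obtain a contradiction by showing that the span
$W$ of the products $\beta(h,\cdot)\gamma(h,\cdot)$ has dimension at most
$7$. We may assume $\beta,\gamma\neq 0$.

{\bf case 1}: One of the two forms has rank $2$, say
$\beta=\xi_1\wedge\xi_2$. Then $\beta\wedge\gamma=0$ gives
$\gamma=\xi_1\wedge\xi_3+\xi_2\wedge\xi_4$ for some
$\xi_3,\xi_4\in H^\ast$. So $W$ lies in the span of the seven products
$\xi_i\xi_j$ with $i\leq 2$ and $i\leq j\leq 4$.

{\bf case 2}: Both forms have rank $4$. Let $h_0$ span the kernel of $\beta$.
Contracting $\beta\wedge\gamma=0$ with $h_0$ gives
$\beta\wedge\gamma(h_0,\cdot)=0$, and hence $\gamma(h_0,\cdot)=0$. Thus
$\beta\wedge\beta$ and $\gamma\wedge\gamma$ are non--zero elements of the
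line $\Lambda^4(H/kh_0)^\ast$. Replacing $(\beta,\gamma)$ by a suitable
$(s\beta,s^{-1}\gamma)$, we can make their sum zero. Then $\beta+\gamma$ and
$\beta-\gamma$ have exterior square zero, so they have rank $\leq 2$. From
$4\beta\gamma=(\beta+\gamma)^2-(\beta-\gamma)^2$ we get $\dim W\leq 3+3$.
\end{proof}

\section{Smoothness of $MI(n)$ for $n\leq 5$}\label{section3}

\begin{sub}\label{mult}{\bf Lemma:} Let $\ke$ be an instanton and let $f$ be
a non--zero form of degree $d=1$ or $2$. Then $f:M_j\to M_{j+d}$ is injective
for $j+d\leq-1$.
\end{sub}

\begin{proof}
A composition of injective maps is injective, so we may assume that $f$ is
irreducible. Its zero set $S$ is a plane, a smooth quadric or a quadric cone,
and in particular is normal. The kernel of $f$ is a quotient of
$H^0\ka_S(j+d)$. It is therefore enough to prove $H^0\ka_S(-1)=0$.

Let $\varphi:\ke_S\to\ke_S(-1)$ be non--zero. Its trace and determinant are
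sections of $\ko_S(-1)$ and $\ko_S(-2)$, so they vanish and $\varphi^2=0$. On
a smooth open set $S^0\subset S$ with finite complement, the kernel of
$\varphi$ is a line subbundle $\kl$ with quotient $\kl^{-1}$. Then $\varphi$
induces a non--zero map $\kl^{-1}\to\kl(-1)$, so $\kl^2(-1)$ is effective.

The Picard group of $S^0$ is the divisor class group of $S$. It is free, with
basis the class of a line for the plane and the cone, and the two rulings for
the smooth quadric. A class is effective if and only if its coordinates are
non--negative. It follows that $\kl(-1)$ is effective if $d=1$, and that
$\kl$ is effective if $d=2$. In either case $\ke_S(d-2)$ has a non--zero
section over $S^0$, which extends to $S$ by normality. This contradicts the
exact sequence
\[
0=H^0\ke(d-2)\to H^0\ke_S(d-2)\to H^1\ke(-2)=0. \qedhere
\]
\end{proof}

\begin{sub}\label{smooth}{\bf Theorem:} For $n\leq 5$ every $n$--instanton
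satisfies $M_{-4}=0$ and $H^2\ka=0$. Hence $MI(n)$ is smooth of pure
dimension $8n-3$.
\end{sub}

\begin{proof}
Let $0\neq\sigma\in M_{-4}$. By \ref{mult} the linear map
$S^2V^\ast\to M_{-2}$, $f\mapsto f\sigma$, is injective. So
$\dim M_{-2}\geq 10$, contrary to \ref{seven}. Thus $M_{-4}=0$, and
$H^2\ka\cong M_{-4}^\ast=0$ by Serre duality. Now apply \ref{moduli}.
\end{proof}

\section{On jumping lines in a pencil}\label{section4}

In this section $n\leq 5$. We call a line $L$ {\bf good} for $\ke$ if
$H^2(\ka\otimes\ki_L)=0$. For a good line the restriction map
$H^1\ka\to H^1\ka_L$ is surjective.

\begin{sub}\label{bad}{\bf Lemma:} For any $n$--instanton, the lines which
are not good form a closed subset of $\G$ of dimension $\leq 2$.
\end{sub}

\begin{proof}
Let $z_1,z_2$ be equations of $L$. We have $H^3\ka(-2)\cong
(H^0\ka(-2))^\ast=0$. So the Koszul resolution of $\ki_L$ and Serre duality
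identify $H^2(\ka\otimes\ki_L)^\ast$ with the kernel of
\[
\rho_L:M_{-3}\oplus M_{-3}\to M_{-2},\qquad
(\tau_1,\tau_2)\mapsto z_1\tau_1+z_2\tau_2 .
\]
This map factors as
$M_{-3}\oplus M_{-3}\to H^1(\ka\otimes\ki_L(-2))\to M_{-2}$. The first arrow
is injective because $M_{-4}=0$. If $L$ is not a jumping line, then
$H^0\ka_L(-2)=0$ and the second arrow is injective too. By \ref{seven} it
follows that
\[
\dim M_{-3}\leq 3 .
\]

Now let $L$ be a line which is not good, and let
$0\neq(\tau_1,\tau_2)\in\Ker\rho_L$. By \ref{mult} no non--zero linear form
annihilates a non--zero element of $M_{-3}$. Hence $\tau_1,\tau_2$ span a
$2$--dimensional subspace $U\subset M_{-3}$.

We claim that $U$ determines $L$. If a line $L'$ gives rise to the same $U$,
it has equations $z_1',z_2'$ with $z_1'\tau_1+z_2'\tau_2=0$. Eliminating
$\tau_2$ gives
\[
(z_1z_2'-z_2z_1')\,\tau_1=0 .
\]
By \ref{mult} we get $z_1z_2'=z_2z_1'$. So $z_i'$ is a multiple of $z_i$ for
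$i=1,2$, and $L'=L$.

The variety of all such pairs $(L,U)$ therefore maps injectively to the
Grassmannian of $2$--dimensional subspaces of $M_{-3}$, which has dimension
at most $2$.
\end{proof}

\begin{sub}\label{pencil}{\bf Proposition:} Every connected component of
$MI(n)$ contains a bundle which has exactly $n$ distinct jumping lines in
some pencil.
\end{sub}

\begin{proof}
a) Let $\ke_0$ belong to the given component. Since $\G$ is homogeneous of
dimension $4$, Lemma \ref{bad} shows that a general pencil $\Lambda$ consists
of good lines for $\ke_0$. It also contains a line $L_0$ which is not
jumping. Let $T$ be a connected \'etale neighbourhood of $[\ke_0]$ with a
universal family $(\ke_t)$. It is smooth by \ref{smooth}. By semicontinuity
and the completeness of $\Lambda$, we may shrink $T$ so that, for every
$\ke_t$, all lines of $\Lambda$ are good and $L_0$ is not jumping.

Locally on $T\times\Lambda$ there is a square matrix $m$ of regular functions
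whose kernel and cokernel compute $H^0$ and $H^1$ of $(\ke_t)_L(-1)$,
compatibly with base change. The equation $\det m=0$ defines a divisor
$J\subset T\times\Lambda$, which is finite and flat of degree $n$ over $T$ by
\ref{lines}. It suffices to show that $J$ is reduced. For then, in
characteristic $0$, its general fibre consists of $n$ distinct points.

b) Let $D$ be an irreducible component of $J$ with its reduced structure. Let
$(t,L)$ be a general point of $D$, and write $\ke=\ke_t$ and
$\ke_L\cong\ko_L(r)\oplus\ko_L(-r)$. Near this point $D$ is smooth and $m$
has constant corank $r\geq 1$ along $D$. After trivializing the family of
lines near $L$, we have the Kodaira--Spencer map
\[
\kappa:T_{(t,L)}(T\times\Lambda)\to H^1\ka_L=H^1\ko_L(-2r).
\]
On $T_tT=H^1\ka$ it is the restriction map. So $\kappa$ is surjective,
because $L$ is good.

For a tangent vector $v$, the derivative $\partial_vm$ induces a map
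$\Ker m\to\coker m$. Base change to the dual numbers shows that this is the
connecting homomorphism of the corresponding first order deformation, that
is, the cup product with $\kappa(v)$. The cup product map
\[
H^1\ka_L\to\Hom\bigl(H^0\ke_L(-1),H^1\ke_L(-1)\bigr)
\]
is injective, since it is dual to the multiplication
$H^0\ko_L(r-1)^{\otimes 2}\to H^0\ko_L(2r-2)$.

If $v$ is tangent to $D$, the map $\Ker m\to\coker m$ is zero, because the
rank of $m$ is constant along $D$. So $\kappa$ vanishes on a hyperplane. It
follows that $2r-1=h^1\ka_L\leq 1$ and $r=1$. For $v$ with $\kappa(v)\neq 0$,
the map between the lines $\Ker m$ and $\coker m$ is non--zero, which means
that $\partial_v\det m\neq 0$. Hence $D$ has multiplicity one in $J$.
\end{proof}

\section{A technical result about symmetric matrices}\label{section5}

Let $\Delta\subset k^n$ be the set of all $\lambda$ with pairwise distinct
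coordinates. Let $Z$ be the variety of tuples $(A,A',B,B',a,a',b,b')$ where
$A=\mathrm{diag}(\lambda)$ with $\lambda\in\Delta$, the $n\times n$ matrices
$A',B,B'$ are symmetric, $a,a',b,b'\in k^n$, and
\begin{equation}\label{barth}
\begin{aligned}
{}[A,A']+a\wedge a'&=0,\\
[A,B']+[B,A']+a\wedge b'+b\wedge a'&=0,\\
[B,B']+b\wedge b'&=0.
\end{aligned}
\end{equation}
The left hand sides are skew--symmetric. So the fibre $Z_\lambda$ over
$\lambda$ is given by $3\binom n2$ equations in $3\binom n2+7n$ variables.

\begin{sub}\label{irrz}{\bf Proposition:} For $n\leq 5$ the variety $Z$ is
irreducible.
\end{sub}

We first prove a dimension estimate. Fix $\lambda\in\Delta$ and put
\[
x_i=\begin{pmatrix}\lambda_i&\lambda_i'\\ \mu_i&\mu_i'\end{pmatrix},\qquad
y_i=(b_i,b_i'),\qquad d_{ij}=\det(x_i-x_j),\qquad p_{ij}=\det(y_i,y_j),
\]
where $(\lambda',\mu,\mu')\in k^{3n}$ and $(b,b')\in k^{2n}$ are variable.
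Let $\Gamma$ be a graph on the vertices $1,\dots,n$, with $|\Gamma|$ edges.
We define $X_\Gamma\subset k^{3n}$ by the equations $d_{ij}=0$, and
$Y_\Gamma\subset k^{2n}$ by the equations $p_{ij}=0$, for all edges $ij$ of
$\Gamma$.

\begin{sub}\label{graph}{\bf Lemma:} If $n\leq 5$ and $|\Gamma|>0$, then
$\codim X_\Gamma+\codim Y_\Gamma>|\Gamma|$.
\end{sub}

\begin{proof}
Isolated vertices do not affect the codimensions, so let $n=5$.

a) Put $\delta(\Gamma)=|\Gamma|-\codim X_\Gamma$. The $d_{ij}$ are
homogeneous when $\lambda',\mu,\mu'$ have weights $1,1,2$, so every component
of $X_\Gamma$ contains the origin. Adding an edge therefore increases
$\codim X_\Gamma$, and also $\delta$, by $0$ or $1$. For a forest we have
$\delta=0$, since the equations can be solved for $|\Gamma|$ of the $\mu_i'$.

Consider the complete graph $K_v$ on the vertices $1,\dots,v$. Its equations
say that the differences $x_i-x_1$ span a linear space of singular
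$2\times 2$ matrices. So these differences have a common kernel or a common
image. Their upper left entries are fixed and non--zero. In both cases
$x_1,\dots,x_v$ depend on $3$ parameters for $x_1$, one for the kernel or
image, and one for each further $x_i$. Thus $\codim X_{K_v}=3v-(v+3)=2v-3$,
and
\[
\delta(K_4)=1,\qquad \delta(K_5)=3 .
\]

b) Stratify $k^{10}$ according to which $y_i$ are zero and which of the
others are proportional. A stratum with $z$ zero vectors and proportionality
classes of sizes $v_1,\dots,v_s$ has codimension $c=2z+\sum(v_j-1)$. On it,
$p_{ij}$ vanishes exactly for the edges of a fixed graph $\Gamma'$. The set
$Y_\Gamma$ is the union of the strata with $\Gamma'\supset\Gamma$. For these
we have $c\geq 1$ and $\delta(\Gamma)\leq\delta(\Gamma')$. It remains to
check that $\delta(\Gamma')<c$.

If $c\geq 4$, this follows from $\delta(K_5)=3$. If $c=1$, then $\Gamma'$ is
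a single edge and $\delta(\Gamma')=0$. If $c=2$, then $\Gamma'$ is a pair of
disjoint edges, a triangle or a star. If $c=3$, it is a triangle with a
disjoint edge, a star with one more edge, or $K_4$. Each of these six graphs
is $K_4$ or becomes a forest when one edge is removed, so
$\delta(\Gamma')\leq 1$.
\end{proof}

\begin{sub}\rm {\bf Proof of Proposition \ref{irrz}:}

a) Fix $\lambda\in\Delta$. In (\ref{barth}) multiply $b,b'$ by a parameter
$\varepsilon$, and multiply $a,a'$ and the off--diagonal entries of $A',B,B'$
by $\varepsilon^2$. Since diagonal matrices commute, all equations become
divisible by $\varepsilon^2$. After division they define a scheme $\kz$ over
the $\varepsilon$--line, whose part over $k^\ast$ is isomorphic to
$Z_\lambda\times k^\ast$.

Denote the diagonals of $A',B,B'$ by $\lambda',\mu,\mu'$. The fibre $\kz_0$
over $\varepsilon=0$ is given by the following equations for $i<j$:
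\begin{equation}\label{limit}
\begin{aligned}
A'_{ij}&=0,\\
(\lambda_i-\lambda_j)B'_{ij}-(\lambda'_i-\lambda'_j)B_{ij}&=0,\\
(\mu_i-\mu_j)B'_{ij}-(\mu'_i-\mu'_j)B_{ij}&=-p_{ij}.
\end{aligned}
\end{equation}

b) For each pair $i<j$, (\ref{limit}) is a linear system in the three
unknowns $A'_{ij},B_{ij},B'_{ij}$. It is invertible if $d_{ij}\neq 0$. If
$d_{ij}=0$, it has rank $2$ and is solvable only when $p_{ij}=0$.

Hence the open set $\kz_0'\subset\kz_0$ where all $d_{ij}$ are non--zero is
isomorphic to a non--empty open subset of $k^{7n}$. By the Jacobian
criterion, $\kz$ is smooth along $\kz_0'$. The part of $\kz_0$ where $d_{ij}$
vanishes exactly on the edges of a graph $\Gamma$ with $|\Gamma|>0$ has
dimension at most
\[
\dim X_\Gamma+\dim Y_\Gamma+2n+|\Gamma|<7n
\]
by Lemma \ref{graph}; the summand $2n$ accounts for $a,a'$. By the number of
equations, every component of $\kz_0$ has dimension $\geq 7n$. So $\kz_0$ is
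irreducible of dimension $7n$.

c) Let $Y$ be an irreducible component of $Z_\lambda$, so that
$\dim Y\geq 7n$. The equations (\ref{barth}) are homogeneous when
$A',B,B',a,a',b,b'$ have weights $2,2,4,1,1,3,3$. Hence $Y$ contains the
origin. The closure $\ky$ of $Y\times k^\ast$ in $\kz$ is therefore a
component of $\kz$ which meets $\kz_0$. The intersection has dimension
$\dim Y$. By b) it is all of $\kz_0$, and $\dim Y=7n$. But only one component
of $\kz$ can pass through a smooth point. So $Y$ is unique, and $Z_\lambda$
is irreducible of dimension $7n$.

d) By the number of equations, every component of $Z$ has dimension
$\geq 8n$. By c) it must dominate $\Delta$ and contain the whole fibre
$Z_\lambda$ for general $\lambda$. So there is only one component. \qed
\end{sub}

\section{Irreducibility of $MI(n)$ for $n\leq 5$}\label{section6}

\begin{sub}\label{normal}\rm {\bf Barth's normal form:}
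Let $e_1,\dots,e_4$ be a basis of $V$. Let $H=k^n$, and let
$N=k^n\oplus k^n\oplus k\oplus k$ carry the symplectic form
\[
\bigl((x,x',s,s'),(y,y',r,r')\bigr)=x\cdot y'-x'\cdot y+sr'-s'r .
\]
Given $n\times n$ matrices $A,A',B,B'$ and vectors $a,a',b,b'$, define
$u:H\otimes V\to N$ by
\begin{equation}\label{umap}
\begin{aligned}
u(h\otimes e_1)&=(h,0,0,0),&\quad
u(h\otimes e_3)&=(Ah,A'h,a\cdot h,a'\cdot h),\\
u(h\otimes e_2)&=(0,h,0,0),&
u(h\otimes e_4)&=(Bh,B'h,b\cdot h,b'\cdot h).
\end{aligned}
\end{equation}
Expand condition \ref{monad}, (i), in the coordinates $v_1,\dots,v_4$ of $v$.
The coefficients of $v_iv_j$ with $i\leq 2<j$ vanish if and only if the four
matrices are symmetric. The coefficients of $v_3^2$, $v_3v_4$ and $v_4^2$ are
then the left hand sides of (\ref{barth}). The remaining ones are zero.

Let $Z^0\subset Z$ be the open set where \ref{monad}, (ii), holds. It does
not depend on the basis. If $P\cong\mathrm{GL}_4$ denotes the variety of
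bases of $V$, the monads (\ref{umap}) define a morphism
\[
\pi:P\times Z^0\to MI(n).
\]
\end{sub}

\begin{sub}\label{image}{\bf Lemma:} If an $n$--instanton $\ke$ has exactly
$n$ distinct jumping lines in some pencil $\Lambda$, then $[\ke]$ lies in the
image of $\pi$.
\end{sub}

\begin{proof}
Choose the basis so that $\Lambda$ consists of the lines through $e_2$ in the
plane spanned by $e_1,e_2,e_3$, and so that the line through $e_1,e_2$ is not
jumping. Let $u$ define a monad for $\ke$. By \ref{lines} the symmetric form
$\omega(\cdot,\cdot)(e_1,e_2)$ is non--degenerate. Identify $H$ with $k^n$ by
an orthonormal basis for it. The subspaces $u(H\otimes e_1)$ and
$u(H\otimes e_2)$ of $N$ are isotropic and dual to each other, and the
orthogonal complement of their sum is a symplectic plane. So $u$ has the
shape (\ref{umap}), with symmetric matrices satisfying (\ref{barth}).

The other lines of $\Lambda$ are spanned by $e_3-te_1$ and $e_2$ with
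$t\in k$, and the form $\omega(\cdot,\cdot)(e_3-te_1,e_2)$ has matrix $A-tI$.
By \ref{lines}, $A$ has $n$ distinct eigenvalues. Its eigenvectors form an
orthogonal basis of $k^n$, so none of them is isotropic. We may therefore
choose the orthonormal basis of $H$ so that $A$ is diagonal.
\end{proof}

\begin{sub}\label{main}{\bf Theorem:} For $1\leq n\leq 5$ the scheme $MI(n)$
is smooth and irreducible of dimension $8n-3$. In particular, $MI(5)$ is
smooth and irreducible of dimension $37$.
\end{sub}

\begin{proof}
By \ref{moduli} and \ref{smooth}, $MI(n)$ is non--empty and smooth of pure
dimension $8n-3$. By \ref{pencil} and \ref{image}, the image of $\pi$ meets
every connected component. This image is irreducible by \ref{irrz}. So
$MI(n)$ is connected and, being smooth, irreducible.
\end{proof}

\end{document}
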